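# Sage's Euler characteristic formulas by counting multisets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sage computed the Euler characteristics of the affine Springer fibres of slope $s/n$ for $SL_n$ and of slope $s/2n$ for $Sp_{2n}$, in every partial affine flag variety. The answers are products of binomial coefficients. We prove both formulas by recording, for each basis vector, the last lattice of a chain that contains it. Stability of a torus-fixed chain says that these numbers are sorted, so they amount to a multiset. Each binomial coefficient counts the entries of one colour. The proof works in every characteristic, and its only external input is torus localization.

## 1. The theorem

Let $k$ be an algebraically closed field, $A=k[[\pi]]$ and $F=k((\pi))$. Fix coprime integers $d\ge2$ and $s\ge1$. Let $V$ be an $F$-vector space with basis $u_1,\dots,u_d$, and let $N$ be an $F$-linear operator with

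$$Nu_i\in k^\times u_{i+1}\quad(1\le i<d),\qquad Nu_d\in k^\times\pi^su_1. \tag{1}$$

For an $A$-lattice $L\subset V$, let $v(L)$ be the valuation of the determinant of a basis of $L$. Thus $v(\pi L)=v(L)+d$ and $v(NL)=v(L)+s$. If $L'\subseteq L$, then $v(L')-v(L)=\dim_kL/L'$.

A *chain of period $m$* is a sequence of lattices $(\Lambda_r)_{r\in\mathbb Z}$ with
$$\Lambda_r\supseteq\Lambda_{r+1},\qquad \Lambda_{r+m}=\pi\Lambda_r .$$
Repetitions are allowed. The *type* of the chain is $p=(p_r)_{r\in\mathbb Z/m}$, where $p_r=\dim_k\Lambda_r/\Lambda_{r+1}$. These are nonnegative integers with sum $d$. The chain is *stable* if $N\Lambda_r\subseteq\Lambda_r$ for all $r$. Let $Y(p,c)$ be the space of stable chains of type $p$ with $v(\Lambda_1)=c$.

In the *symplectic case*, $d=2n$, so $s=2t+1$ is odd. The space $V$ carries an alternating form with $\langle u_i,u_{d+1-i}\rangle\in k^\times$ and all other pairings of basis vectors zero, and $N\in\mathfrak{sp}(V)$. The dual lattice $L^*=\{f:\langle f,L\rangle\subseteq A\}$ satisfies $v(L^*)=-v(L)$. A chain is *self-dual* if $\Lambda_r=\Lambda_{1-r}^*$ for all $r$.

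Given $l\ge1$ and nonnegative integers $j_0,\dots,j_l$ with sum $n$, let $Y^{Sp}(j)$ be the space of stable self-dual chains of period $2l$ and type

$$p_0=2j_0,\qquad p_l=2j_l,\qquad p_r=p_{-r}=j_r\quad(0<r<l). \tag{2}$$

Such a chain has $v(\Lambda_0)=-v(\Lambda_1)$, and hence $v(\Lambda_1)=j_0$.

Write $\chi$ for the étale Euler characteristic, which is the topological one when $k=\mathbb C$.

**Theorem.** *In every characteristic, $Y(p,c)$ and $Y^{Sp}(j)$ are projective varieties, and*

$$\chi\bigl(Y(p,c)\bigr)=\frac1s\prod_{r=1}^m\binom{s+p_r-1}{p_r}, \tag{A}$$

$$\chi\bigl(Y^{Sp}(j)\bigr)=\binom{t+j_0}{j_0}\binom{t+j_l}{j_l}\prod_{r=1}^{l-1}\binom{s+j_r-1}{j_r}. \tag{C}$$

For full flags, take $p=(1,\dots,1)$ and $j=(0,1,\dots,1,0)$. The formulas give $s^{d-1}$ and $s^n$. For maximal parahorics, take $m=1$ and $l=1$. They give $\frac{(d+s-1)!}{d!\,s!}$ and $\binom{t+j_0}{t}\binom{t+j_1}{t}$.

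### Translation into Sage's notation

Formulas (A) and (C) contain Theorems 3.13 and 4.22 of [Sa]. Sage indexes the lattices of a chain by their valuations, so that $v(L_h)=h$.

* **$SL_n$.** Take $d=n$ and $(u_1,\dots,u_n)=(e_n,\dots,e_1)$. His operator $N_s$ satisfies (1). For $I=\{h_1<\dots<h_m\}\subseteq[0,n-1]$, put $\Lambda_r=L_{h_r}$ and extend periodically. Then $X_{I,N_s}=Y(p,h_1)$, where $p_r=h_{r+1}-h_r$ and $h_{m+1}=h_1+n$.

* **$Sp_{2n}$.** Take $(u_1,\dots,u_{2n})=(e_{2n},\dots,e_{n+1},e_1,\dots,e_n)$. Again $N_s$ satisfies (1). For $J=\{h_1<\dots<h_l\}\subseteq[0,n]$, put $\Lambda_r=L_{h_r}$ and $\Lambda_{1-r}=L_{-h_r}$ for $1\le r\le l$, and extend periodically. Then $X^{Sp}_{J,N_s}=Y^{Sp}(j)$, where $j_r=h_{r+1}-h_r$, $h_0=0$ and $h_{l+1}=n$.

In the second case $\Lambda_0=\Lambda_1$ if $0\in J$, and $\Lambda_l=\Lambda_{l+1}$ if $n\in J$. Allowing these repetitions removes all case distinctions.

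## 2. Earlier proofs and what is new

Lusztig and Smelt [LS] introduced the torus action and proved (A) for lattices and for full flags. Fan [F] proved the full-flag formula $s^{\operatorname{rank}}$ for general simple groups. I know of three routes to the formulas for arbitrary parahorics. Each reduces to counting torus-fixed points.

1. **Sage [Sa]** proves (A) and (C) when $\operatorname{char}k\nmid d$. He counts the chains above each fixed lattice and sums over intersection matrices. The symplectic count occupies statements 4.6–4.21 of his paper. It uses successions in subsets, a directed graph of ball-and-wall configurations, and several Vandermonde convolutions.

2. **Sommers [So]** treats all simple types over $\mathbb C$, and so covers groups not considered here. He describes the fixed points by affine Weyl group cosets and carries the simplex they fill to a dilated fundamental alcove. He then uses the action of the parabolic subgroups on the finite torus $Q^\vee/sQ^\vee$, where $Q^\vee$ is the coroot lattice. See [T] for a later account of the underlying bijection.

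3. **In type A**, one can use parking functions, following Hikita [H] and Gorsky–Mazin–Vazirani [GMV]. González, Simental and Vazirani [GSV] index the cells of the parahoric fibres by stable affine compositions. They match these with semistandardly labelled rational Dyck paths, which they count by a cycle lemma. See also [ALW].

What is new here is the direct count in §§4–5. It is the same for every parahoric, and it uses no Weyl group, Dyck path, summation or binomial identity. In type C the coordinates of a fixed point are themselves the multiset counted by the right side of (C). The argument also removes Sage's hypothesis on the characteristic.

The ingredients have precedents. The torus action is that of [LS] and [Sa]. The levels below are rescaled coordinates on an apartment of the building, and in type A they are a reindexing of the affine compositions of [GSV]. The factor $1/s$ comes from a cyclic symmetry, as in [Sa] and [GSV].

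We use one general fact, which Sage also uses.

**Localization** (Białynicki-Birula [BB]). *If $\mathbb G_m$ acts algebraically on a projective variety $Y$ over $k$, possibly singular or reducible, then $\chi(Y)=\chi(Y^{\mathbb G_m})$.*

No result of [Sa] is used. That paper also classifies the conjugacy classes admitting torus actions of this kind. The classification is not needed for the formulas, and we do not reprove it.

## 3. Reduction to diagonal chains

Call the vectors $\pi^au_i$ *monomials*. A lattice is *diagonal* if it has an $A$-basis of monomials. A chain is diagonal if all its lattices are.

**Lemma 1.** *Each of $Y(p,c)$ and $Y^{Sp}(j)$ is projective, and its Euler characteristic is the number of diagonal chains in it.*

*Proof.* Give $\pi^au_i$ the weight $da+si$. Since $\gcd(d,s)=1$, each integer $w$ is the weight of exactly one monomial, which we call $z^w$. This identifies $V$ with $k((z))$ as a $k$-vector space, with
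$$\pi z^w=z^{w+d},\qquad Nz^w\in k^\times z^{w+s}.$$
The subspaces $V_w=z^wk[[z]]$ are lattices, and $v(V_w)=v(V_0)+w$.

Let $L$ be an $N$-stable lattice, and let $w$ be the least $z$-order of a nonzero element of $L$. The set of these orders is closed under adding $d$ and $s$, so it contains every integer $\ge w+ds$. Since $L$ contains $V_{w'}$ for large $w'$, cancelling leading terms gives $V_{w+ds}\subseteq L\subseteq V_w$. In particular, fixing $v(L)$ bounds $w$.

So there is an $M$ such that, throughout $Y(p,c)$, the lattices $\Lambda_1,\dots,\Lambda_m$ lie between $V_M$ and $V_{-M}$. The conditions $\Lambda_1\supseteq\dots\supseteq\Lambda_m\supseteq\pi\Lambda_1$ and $N\Lambda_r\subseteq\Lambda_r$ then make $Y(p,c)$ closed in a product of Grassmannians of $V_{-M}/V_M$. For $p$ as in (2), every chain in $Y(p,j_0)$ has $v(\Lambda_{1-r})=-v(\Lambda_r)$. Hence $Y^{Sp}(j)$ is cut out of it by the closed conditions $\langle\Lambda_r,\Lambda_{1-r}\rangle\subseteq A$.

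Let $\lambda\in\mathbb G_m$ act by $(\lambda\cdot f)(z)=f(\lambda z)$. This preserves each $V_w$ and commutes with $\pi$ and $N$ up to scalars, so it acts on $Y(p,c)$. In the symplectic case, checking on monomials gives
$$\langle\lambda\cdot f,\lambda\cdot g\rangle=\lambda^{s(d+1)}\,\langle f,g\rangle\big|_{\pi\mapsto\lambda^d\pi}.$$
So the action commutes with duality of lattices and preserves $Y^{Sp}(j)$.

The weights on $V_{-M}/V_M$ are distinct, so its invariant subspaces are the finitely many spans of monomials. The fixed chains are therefore the diagonal ones, and localization finishes the proof. ∎

## 4. Levels

For a diagonal chain of period $m$, define the *level* of $u_i$ by
$$x_i=\max\{r:u_i\in\Lambda_r\}.$$
By periodicity,

$$\pi^au_i\in\Lambda_r\iff r\le x_i+am. \tag{3}$$

Conversely, (3) defines a diagonal chain for every $x\in\mathbb Z^d$. So diagonal chains of period $m$ correspond bijectively to vectors $x\in\mathbb Z^d$.

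**Lemma 2.** *The diagonal chain with levels $x$*

* *(a) has type $p_r=\#\{i:x_i\equiv r \pmod m\}$;*
* *(b) is stable if and only if $x_1\le x_2\le\dots\le x_d\le x_1+sm$;*
* *(c) in the symplectic case, is self-dual if and only if $x_i+x_{d+1-i}=m$ for all $i$.*

*Proof.* By (3), the monomials with $x_i+am=r$ give a basis of $\Lambda_r/\Lambda_{r+1}$. This proves (a).

Stability means that $Nu_i\in\Lambda_{x_i}$ for each $i$. By (1) and (3), this is (b).

The dual of $\bigoplus A\pi^{b_i}u_i$ is $\bigoplus A\pi^{-b_i}u_{d+1-i}$. Therefore
$$\pi^au_{d+1-i}\in\Lambda_{1-r}^*\iff\pi^{-a-1}u_i\notin\Lambda_{1-r}\iff r\le(m-x_i)+am.$$
So $u_{d+1-i}$ has level $m-x_i$ in the chain $(\Lambda_{1-r}^*)_r$. This proves (c). ∎

## 5. Proof of the theorem

Recall that there are $\binom{b+q-1}{q}$ multisets of size $q$ on a set of size $b$.

### Formula (C)

Here $m=2l$. By Lemma 2(c), a self-dual diagonal chain is given by arbitrary integers $x_{n+1},\dots,x_{2n}$. Substituting $x_i=2l-x_{2n+1-i}$ in Lemma 2(b), we see that it is stable exactly when
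$$l\le x_{n+1}\le\dots\le x_{2n}\le(s+1)l.$$
Thus **a stable self-dual diagonal chain is a multiset of $n$ integers in the interval $[l,(s+1)l]$.**

Give an integer the *colour* $r\in\{0,\dots,l\}$ if it is congruent to $\pm r$ modulo $2l$. The levels $x_1,\dots,x_n$ are the negatives, modulo $2l$, of the entries of the multiset. So by Lemma 2(a), $p_r$ is the number of entries of colour $r$ when $0<r<l$, and twice that number when $r=0$ or $l$. The chain therefore has type (2) exactly when $j_r$ entries have colour $r$, for every $r$.

The colours zigzag along the interval. For example, when $l=3$ and $s=3$ they read
$$3\ \ 2\ \ 1\ \ 0\ \ 1\ \ 2\ \ 3\ \ 2\ \ 1\ \ 0 .$$
In general, the $s+1=2t+2$ multiples of $l$ in the interval alternate between the colours $l$ and $0$. Each of the $s$ gaps between them contains each remaining colour once. So the interval has $t+1$ integers of colour $0$, $t+1$ of colour $l$, and $s$ of each other colour. Choosing the entries of each colour independently gives
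$$\binom{t+j_0}{j_0}\binom{t+j_l}{j_l}\prod_{r=1}^{l-1}\binom{s+j_r-1}{j_r}$$
multisets. Lemma 1 now gives (C). ∎

### Formula (A)

Let $S_c$ be the set of diagonal chains in $Y(p,c)$, and let $S=\bigsqcup_{c\in\mathbb Z}S_c$. Applying $\pi$ or $N$ to a chain gives bijections $S_c\to S_{c+d}$ and $S_c\to S_{c+s}$. As $\gcd(d,s)=1$, the size of $S_c$ is independent of $c$. Each orbit of the group $N^{\mathbb Z}$ on $S$ meets $S_1\sqcup\dots\sqcup S_s$ exactly once. So there are $s\,|S_c|$ orbits.

Now count the orbits using levels. Extend $x$ to a sequence indexed by $\mathbb Z$ by setting $x_{i+d}=x_i+sm$. By Lemma 2(b), stability says that this sequence is nondecreasing. By (1) and (3), applying $N^{-1}$ to the chain replaces $(x_i)$ by $(x_{i+1})$.

Such a sequence is a sorted list of an $sm$-periodic multiset of integers with $d$ entries per period. Every such multiset has a sorted list, unique up to a shift of the index. Thus **an orbit of stable diagonal chains is a multiset of size $d$ on $\mathbb Z/sm$.**

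By Lemma 2(a), the orbit lies in $S$ exactly when $p_r$ entries are congruent to $r$ modulo $m$, for every $r$. Each class modulo $m$ has $s$ elements in $\mathbb Z/sm$. Hence
$$s\,|S_c|=\prod_{r=1}^m\binom{s+p_r-1}{p_r}.$$
Lemma 1 now gives (A). ∎

## 6. The finite flag varieties

From his affine computation, Sage deduces two formulas for ordinary flag varieties [Sa, Theorems 3.11 and 4.24], assuming $\operatorname{char}k\nmid n$. Levels give both directly, without that assumption. This section is not needed for the theorem.

**Type A.** Let $e$ be a nilpotent operator on $k^n$ with Jordan blocks of sizes $n_1,\dots,n_g$. Consider the variety of $e$-stable flags
$$k^n=W_1\supseteq\dots\supseteq W_{l+1}=0,\qquad \dim W_r/W_{r+1}=p_r.$$
Give the vectors of a Jordan basis distinct integer weights that increase by $2$ along each Jordan string. The resulting $\mathbb G_m$-action rescales $e$, so it acts on this variety. Its fixed points are the stable coordinate flags.

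A coordinate flag is stable exactly when the levels $x(u)=\max\{r:u\in W_r\}$ are nondecreasing along each string. So a fixed point is a choice of one multiset on $[1,l]$ for each string. Let $q_{rb}$ be the multiplicity of $r$ in the $b$-th multiset. By localization, $\chi$ is the number of nonnegative integer matrices $(q_{rb})$ with row sums $p_r$ and column sums $n_b$. For full flags this is $n!/(n_1!\cdots n_g!)$.

**Type C.** Let $\operatorname{char}k\ne2$, and let $e\in\mathfrak{sp}_{2n}(k)$ have Jordan type $(2n_0,n_1,n_1,\dots,n_g,n_g)$, where $n_0\ge0$. In the usual normal form, the symplectic form pairs the string of length $2n_0$ with its own reverse. It pairs each string of length $n_b$ with the reverse of its partner. Choose distinct weights as before, with opposite weights on paired vectors, so that the action preserves the form.

Consider the $e$-stable isotropic flags $W_1\supseteq\dots\supseteq W_{l+1}=0$ with $\dim W_r/W_{r+1}=p_r$. Put $p_0=n-\dim W_1$, and extend each flag by $W_{1-r}=W_r^\perp$. For coordinate flags, this duality says that paired vectors have opposite levels.

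A fixed point is therefore a multiset of size $n_0$ on $[0,l]$, together with a multiset of size $n_b$ on $[-l,l]$ for each $b\ge1$. In total, $p_r$ entries must have absolute value $r$. Let $q_{rb}$ count the entries of absolute value $r$ in the $b$-th multiset. When $r,b\ge1$, there are $q_{rb}+1$ ways to divide these entries between $r$ and $-r$. Otherwise there is no choice. Hence
$$\chi=\sum_{(q_{rb})}\ \prod_{r=1}^l\prod_{b=1}^g(q_{rb}+1),$$
summed over the nonnegative integer matrices $(q_{rb})_{0\le r\le l,\ 0\le b\le g}$ with row sums $p_r$ and column sums $n_b$. For full flags this is $2^{\,n-n_0}\,n!/(n_0!\cdots n_g!)$.
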